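\documentclass[preprint,pre,12pt]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Exact multifractal dimensions for the Ruijsenaars-Schneider random matrix ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractal dimensions $D_q$ of the Ruijsenaars-Schneider ensemble are known at leading order near the limits of strong and weak multifractality. We prove that they exist for all couplings $0<g<1$ and all $0<q<1$, and we express them through the free energy of a classical integrable gas. Eigenfunctions are written in terms of a long-range Ising model in random imaginary fields. Its exponents are shown to be independent of the short-distance arrangement of the spins, so that the regular lattice of the ensemble can be replaced by a solvable arrangement. Expanding the result reproduces both known limits. It also gives the term of order $g^2$ and the slope of $D_q$ at $q=1$ for any $g$. The proof does not cover $q>1$.
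\end{abstract}

\maketitle

\section{Introduction}

The statistical properties of a quantum system usually reflect its classical dynamics. Integrable systems have Poissonian spectra \cite{berry} and localized eigenfunctions, whereas chaotic ones follow the standard ensembles of random matrix theory \cite{bohigas} and have extended eigenfunctions. The Anderson model at its metal-insulator transition belongs to neither class. Its eigenfunctions are multifractal: their moments scale as powers of the system size, with exponents that depend nonlinearly on the order of the moment \cite{evers}. The same behavior occurs in random matrices whose elements decay as the inverse distance from the diagonal \cite{levitov,seligman}. Even for these simpler models, the exponents come mostly from perturbation series and numerical work.

We consider the Ruijsenaars-Schneider (RS) ensemble of Bogomolny, Giraud and Schmit \cite{bgs}. It consists of the $N\times N$ unitary matrices
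\begin{equation}
M_{mn}=\frac{\ee^{\ii\Phi_m}}{N}\,\frac{1-\ee^{2\pi\ii g}}{1-\ee^{2\pi\ii(m-n+g)/N}},
\label{RS}
\end{equation}
with independent uniform phases $\Phi_m$. If $\Psi(\alpha)$ are the normalized eigenvectors, the mean moments and the fractal dimensions are
\begin{equation}
I_q=\frac1N\Big\langle\sum_{\alpha,m}|\Psi_m(\alpha)|^{2q}\Big\rangle,\qquad
(1-q)D_q=\lim_{N\to\infty}\frac{\ln I_q}{\ln N}.
\label{def}
\end{equation}
Bogomolny and Giraud \cite{bg} obtained the leading terms
\begin{equation}
D_q\simeq 2g\,\frac{\Gamma(q-\frac12)}{\sqrt\pi\,\Gamma(q)}\quad(g\to0,\ q>\tfrac12),\qquad
D_q\simeq1-q(1-g)^2\quad(g\to1).
\label{known}
\end{equation}
They later treated $q<1/2$ to first order in $g$ \cite{bg2}, in agreement with the symmetry $q\leftrightarrow1-q$ proposed in \cite{symmetry}. They also conjectured a relation with the level compressibility, which gives $D_1=g(2-g)$ for $0<g<1$ \cite{entropy}. Heuristic interpolations in $q$ were proposed in \cite{mendez}. We know of no published derivation of the function $D_q$ at intermediate coupling. The purpose of this paper is to give one.

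Fix $0<g<1$ and $0<s<1/2$, and set $P=g/(1-g)$ and $z=P\ee^{P}$. For an auxiliary parameter $\epsilon>0$ let
\begin{equation}
\Delta(\mu)=\ln\Big|1+\frac{\sinh^2(\epsilon/2)}{\sin^2(\epsilon\mu/2)}\Big|\ \underset{\epsilon\to0}{\longrightarrow}\ \ln\Big|1+\frac1{\mu^2}\Big|.
\end{equation}
Let $\Omega$ be the disjoint union of the real axis and the strip $0\le\im\mu\le1/2$, both taken modulo $2\pi/\epsilon$. A measure $\nu$ and a kernel $T$ are defined on $\Omega$ by
\begin{equation}
\begin{array}{lll}
\dd\nu=\dfrac z\pi\,\ee^{s\Delta(\mu)}\dd\mu,& T(\mu',\mu)=\Delta(\mu'-\mu)&(\mu\mbox{ on the axis}),\\[3mm]
\dd\nu=\dfrac{2z^2}{\pi}\,\ee^{2s\Delta(\mu)}\dd^2\mu,\quad& T(\mu',\mu)=\Delta(\mu'-\mu)+\Delta(\mu'-\bar\mu)\quad&(\mu\mbox{ in the strip}).
\end{array}
\label{nu}
\end{equation}
For a finite measure $\rho$ on $\Omega$ consider the concave functional
\begin{equation}
\mathcal S[\rho]=\int\ln\Big(\ee\,\rho^t\,\frac{\dd\nu}{\dd\rho}\Big)\dd\rho,\qquad
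\rho^t(\mu')=1-\int T(\mu',\mu)\,\dd\rho(\mu).
\label{YY}
\end{equation}
It is set to $-\infty$ unless $\rho$ has a density with respect to $\nu$ and $\rho^t>0$ $\rho$-almost everywhere. We prove that the limit
\begin{equation}
\kappa(s)=\lim_{\epsilon\to0}\Big(\sup_\rho\mathcal S[\rho]-\frac{2P}{\epsilon}\Big)
\label{kappa}
\end{equation}
exists, that the limit in \eqref{def} exists for all $0<q<1$, and that
\begin{equation}
(1-q)D_q=\left\{\begin{array}{ll}\kappa(1-q),&\tfrac12<q<1,\\ 1-2q+\kappa(q),\quad&0<q<\tfrac12.\end{array}\right.
\label{main}
\end{equation}
At $q=1/2$ one takes the common limit of the two expressions. The maximization in \eqref{kappa} leads to the single integral equation \eqref{TBA} below.

The functional \eqref{YY} is a classical version of the one of Yang and Yang \cite{yang}. Functionals of this type were obtained in scattering coordinates for the Calogero fluid \cite{spohn}, for sine-Gordon solitons and breathers \cite{koch}, and, as a large deviation theorem, for the Toda chain \cite{grava}. These results concern Gibbs measures. In \eqref{RS} the particle positions are frozen on a lattice, and the main task is to show that this does not change the exponents.

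Section~\ref{ising} introduces an Ising model built on intervals of the real line. Sections~\ref{arr} and \ref{scaling} show that its exponent depends only on the fraction of the line which the intervals cover. Section~\ref{moments} relates this exponent to $D_q$. It is calculated for a solvable arrangement in Section~\ref{solution} and the Appendix, which completes the proof. Section~\ref{limits} expands the result by ordinary perturbation theory. Constants $C$ and $c$ may depend on $s$ and $g$, but not on the arrangement of the intervals.

\section{Ising representation}\label{ising}

Let $S$ be a finite union of disjoint intervals $I_m=[a_m,b_m]$, which we call rods. Each rod carries a spin $\sigma_m=\pm1$ and an independent uniform phase $\Phi_m$. For a complex field $f(t)$ write $f_m=\int_{I_m}f$ and
\begin{equation}
Z[f]=\sum_\sigma\exp\Big(\sum_{m<n}J_{mn}\sigma_m\sigma_n+\frac12\sum_m\sigma_m(\ii\Phi_m+f_m)\Big),\quad
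J_{mn}=\frac14\int_{I_m}\!\int_{I_n}\frac{\dd t\,\dd t'}{(t-t')^2}.
\end{equation}
Reversing all spins gives $\overline{Z[f]}=Z[-\bar f]$. Put $\phi_x(t)=1/(t-x)$, $\phi_\infty=0$ and $j_m=\phi_{b_m}-\phi_{a_m}$. Then $j_m(t)=\int_{I_m}\dd t'/(t-t')^2$. For $0\notin S$ our main objects are
\begin{equation}
K=\frac{Z[\phi_0]}{Z[0]},\qquad F(S)=\langle|K|^{2s}\rangle .
\label{K}
\end{equation}
They are invariant under dilations of $S$. A rod whose length tends to zero decouples. When two rods touch, their spins lock and they act as one rod with the uniform phase $\Phi_m+\Phi_{m+1}$. The law of $K$ is continuous through both events.

\subsection{Waves}

A wave is a function $w(t)=p(t)\big[\prod_m(t-a_m)(t-b_m)\big]^{-1/2}$, where $p$ is rational with no poles on $S$. Its amplitudes $\psi^a_m$ and $\psi^b_m$ are the limits of $\sqrt{a_m-t}\,w(t)$ and $\sqrt{t-b_m}\,w(t)$ at the two ends of $I_m$, taken from outside. Let $w^*(t)=\overline{w(\bar t)}$. The product $w^*w$ is rational, with residues $-|\psi_m^a|^2$ at $a_m$ and $|\psi_m^b|^2$ at $b_m$. Mixed products $v^*w$ have the corresponding sesquilinear residues.

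Since $\ee^{-\sigma(\phi_t)_m/2}=[(t-a_m)/(t-b_m)]^{\sigma/2}$, the function $t\mapsto Z[f-\phi_t]$ is a wave. Only $\sigma_m=1$ contributes to $\psi^b_m$, and only $\sigma_m=-1$ to $\psi^a_m$. In both cases the other spins feel the field $f-(\phi_{a_m}+\phi_{b_m})/2$. Hence
\begin{equation}
\psi^b_m=\ee^{\ii\Phi_m+f_m}\psi_m^a .
\label{bc}
\end{equation}
We call a wave decaying if $p$ is a polynomial of degree less than the number of rods. For such waves \eqref{bc} is a square linear system. Expanding its determinant into Vandermonde determinants gives a nonzero multiple of $Z[f]$. Moreover, the partial fraction expansion of $w^*w$ gives
\begin{equation}
\begin{gathered}
\sum_m\big(|\psi^b_m|^2-|\psi^a_m|^2\big)=0,\qquad
\sum_m\big(b_m|\psi^b_m|^2-a_m|\psi^a_m|^2\big)=\lim_{t\to\infty}|tw(t)|^2,\\
\sum_m\big(|\psi^b_m|^2/b_m-|\psi^a_m|^2/a_m\big)=-|w(0)|^2 .
\end{gathered}
\label{flux}
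\end{equation}
It follows that $Z[f]\ne0$ in each of the following regions:
\begin{itemize}
\item[(i)] $\re f_m>0$ for all $m$;
\item[(ii)] $\re f_m/(\phi_x-\phi_{x'})_m>1/2$ for all $m$, where $x,x'$ are two points of $\mathbb R\cup\{\infty\}$ outside $S$.
\end{itemize}
In case (i), which is the Lee-Yang theorem \cite{leeyang}, a nonzero solution would violate the first relation \eqref{flux}. In case (ii) we may take $x=0$ and $x'=\infty$, because $J_{mn}$ and $(\phi_x-\phi_{x'})_m$ are M\"obius invariant. A nonzero solution would then make the left side of the third relation positive.

Multiplying a wave by $1/(t-x)$ multiplies $\psi_m^b/\psi_m^a$ by $\ee^{-(\phi_x)_m}$. Therefore the two waves
\begin{equation}
u_0(t)=\frac{Z[\phi_0-\phi_t]}{t\,Z[0]},\qquad u_\infty(t)=\frac{Z[-\phi_t]}{Z[0]}
\end{equation}
satisfy \eqref{bc} with $f=0$. One has $u_0\sim K/t$ at infinity and $u_\infty(0)=\bar K$. Denote their amplitudes $\psi^a$ by $\psi^0$ and $\psi^\infty$, regarded as step functions on $S$. For $w=u_0-Ru_\infty$ with constant $R$, partial fractions give
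\begin{equation}
w^*w(t)=\int_S\frac{|\psi^0-R\psi^\infty|^2}{(t-t')^2}\,\dd t'+H(t),\qquad
H(t)=\frac1{t^2}+|R|^2-\frac{2\re(R\bar K)}{t}.
\label{master}
\end{equation}
In particular $|K|^2=1+\int_S|\psi^0|^2=1+\int_S|\psi^\infty|^2/t^2\ge1$. Summing the residues of $u_\infty^*u_0$, with the two factors taken at different values of $\Phi_m$, gives
\begin{equation}
\partial_mK=\ii\,\overline{\psi_m^\infty}\,\psi^0_m,\qquad \partial_m\equiv\partial/\partial\Phi_m .
\label{dK}
\end{equation}

\subsection{Averages over the phases}

Both regions have the form $\eta_m\re f_m>\mathrm{const}_m$ with signs $\eta_m=\pm1$. We call the excess $h_m$ over this threshold the margin. Write $Z=Z^{(m)}(1+\xi_m)$, where $Z^{(m)}$ collects the terms with $\sigma_m=\eta_m$. We say that in $Z^{(m)}$ the spin is frozen. Freezing is the limit of an infinite field, so by Hurwitz's theorem it creates no zeros. The factor $\xi_m$ is proportional to $\ee^{-\ii\eta_m\Phi_m}$. It obeys $|\xi_m|<1$ inside the region and $|\xi_m|\le1$ on its boundary.

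The numerator of $K$ lies in region (ii), and the denominator on the boundary of region (i). Freezing a spin in both removes a factor $|1+\xi|/|1+\xi'|$ from $|K|$. The logarithm of this factor has zero mean, and its moment of order $2s<1$ lies between $1$ and $C$. Thus freezing one spin changes $F$ by a bounded factor. Freezing all spins shows that $F$ is finite and that
\begin{equation}
\langle\ln|K|^2\rangle=\int_S\frac{\dd t}{|t|}-\int_{S\cap\mathbb R_+}\int_{S\cap\mathbb R_-}\frac{\dd t\,\dd t'}{(t-t')^2}.
\label{meanlog}
\end{equation}

We also need to control fluctuations. Inside either region put
\[
G_m=2\eta_m\frac{\partial\ln Z}{\partial f_m}=\frac{1-\xi_m}{1+\xi_m}.
\]
Its real part is a Poisson kernel in $\Phi_m$, with mean one. Take weights $0\le\delta_m\le Bh_m$, and set $A=\sum_m\delta_mG_m$ and $D=\sum_m\delta_m$. Then $\re A\ge0$, $\langle A\rangle=D$, and for $p>0$
\begin{equation}
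\mathrm{Var}\re A=\mathrm{Var}\im A\le4BD,\qquad
\ln\langle\ee^{p\re A}\rangle\le D\,\frac{\ee^{4Bp}-1}{4B}.
\label{poisson}
\end{equation}
The proof is a size-bias argument of Chen-Stein type \cite{chen}, and the result plays the role of Minami's estimate \cite{minami}. One has $A=2\partial_\theta\ln Z[f+\theta\eta\delta]$ at $\theta=0$. The only part of $A$ which depends on $\Phi_m$ is $2\partial_\theta\ln(1+\xi_m)$. This logarithm is holomorphic for $\re\theta>-1/B$, with imaginary part in $(-\pi/2,\pi/2)$. By the Schwarz-Pick lemma that part of $A$ has modulus at most $2B$. Hence
\[
|\langle(\re G_m-1)\re A\rangle|\le4B,\qquad
\langle\re G_m\,\ee^{p\re A}\rangle\le\ee^{4Bp}\langle\ee^{p\re A}\rangle .
\]
Summing with weights $\delta_m$, and integrating the second inequality in $p$, gives the two bounds. The variances are equal because $A-D$ is a power series in the $\ee^{-\ii\eta_m\Phi_m}$ without constant term. For bounded $B$ and $D$, M.~Riesz's theorem on conjugate functions also gives $\|A\|_p\le Cp^2$ for $p\ge2$.

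\section{Dependence on the arrangement of the rods}\label{arr}

In this section we calculate the response of $F$ to the displacement of one endpoint. We then show that it depends only weakly on the microscopic position of that endpoint.

\subsection{Response formula}

Let $\varphi$ be a smooth, radial, compactly supported function on the complex plane with $|\nabla^2\varphi(k)|\le C(1+|k|)^{2s-2}$. Such functions approximate $|k|^{2s}$ on $|k|\ge1$ with a fixed constant $C$. Since $Z[\phi_0]\neq0$, the function $\varphi(K)$ is smooth in the phases and the endpoints. For complex $\zeta$, viewed as a vector in the plane, define
\begin{equation}
\mathcal J(\zeta)=\frac1\pi\,\mathrm{p.v.}\!\int\big[\varphi(K+x\zeta)-\varphi(K)\big]\frac{\dd x}{x^2},\qquad
\mathcal B(\zeta',\zeta)=\mathcal J(\zeta')-\nabla\mathcal J(\zeta)\cdot\zeta' .
\end{equation}
The function $\mathcal J$ is even and homogeneous of degree one.

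Take $y=b_m$. From the definition of $Z$,
\[
\partial_yZ[f]=-\partial_m\Big(\sum_{n\ne m}j_n(y)\partial_n+\ii f(y)\Big)Z[f].
\]
Let $K_\pm$ be the ratio \eqref{K} with $\sigma_m=\pm1$ fixed in numerator and denominator. Then $\partial_yK_\pm=\mp\frac\ii2\mathcal DK_\pm$, where $\mathcal D=\sum_{n\ne m}j_n(y)\partial_n+\ii/y$. Write $K_\pm=K_c\mp\ii\omega$. As $Z[0]$ is real,
\begin{equation}
K=K_c+\omega p,\qquad p=\tan(\Phi_m/2+\alpha),\qquad
\partial_yK_c=-\tfrac12\mathcal D\omega,\qquad\partial_y\omega=\tfrac12\mathcal DK_c .
\label{line}
\end{equation}
Here $K_c$, $\omega$ and the real number $\alpha$ do not depend on $\Phi_m$, so $p$ has the Cauchy distribution.

We use two averages over $\Phi_m$. First, $\partial_mK=\omega(1+p^2)/2$, so the average of $\mathcal J(\partial_mK)$ is proportional to $\int\mathcal J(\omega)\,\dd p=0$. Second, $\nabla\mathcal J(\omega)$ is the Hilbert transform of $\nabla\varphi$ along the line \eqref{line}. The Cauchy averages of $\nabla\mathcal J(\omega)$ and $p\nabla\mathcal J(\omega)$ therefore equal those of $p\nabla\varphi$ and $-\nabla\varphi$.

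Now $\mathcal DK$ equals $\mathcal DK_c+p\,\mathcal D\omega$ plus a multiple of $\partial_mK$, with a real coefficient independent of $\Phi_m$. The two averages and \eqref{line} then give $2\partial_y\langle\varphi\rangle=\langle\nabla\mathcal J(\omega)\cdot\mathcal DK\rangle$. We subtract $\sum_{n\neq m}j_n(y)\langle\mathcal J(\partial_nK)\rangle=0$ and use \eqref{dK}. With $R(t)=\psi^0(t)/\psi^\infty(t)$ and $R=R(y)$, the result is
\begin{equation}
2\partial_y\langle\varphi(K)\rangle=\Big\langle\frac1y\nabla\mathcal J(\ii R)\cdot\ii K-\int_S\frac{|\psi^\infty(t)|^2}{(t-y)^2}\,\mathcal B\big(\ii R(t),\ii R\big)\dd t\Big\rangle .
\label{response}
\end{equation}
For a left endpoint $y=a_m$ the same expression gives $-2\partial_y\langle\varphi\rangle$.

The integral is controlled by a sum rule. The wave $w=u_0-Ru_\infty$ has zero amplitudes on $I_m$, so $w^*w$ vanishes at $y$. Let $d=|\re(R\bar K)|/|R|\le|K|$ be the distance from the origin to the line \eqref{line}. By \eqref{master},
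\begin{equation}
\mathcal E_y\equiv\int_S\frac{|\psi^\infty(t)|^2|R(t)-R|^2}{(t-y)^2}\,\dd t=-H(y)\le\frac{2|R|d}{|y|}.
\label{sumrule}
\end{equation}
Positivity of $-H(y)$ also gives $d\ge1$ and $1/(2d)\le|yR|\le2d$.

The second derivative of $\mathcal J$ at $\zeta=\ee^{\ii\beta}$, in the direction perpendicular to $\zeta$, is $\pi^{-1}\int\partial_\perp^2\varphi(K+x\zeta)\dd x$. It is bounded by $C|K\sin(\beta-\arg K)|^{2s-1}$. If $\delta$ is the angle between $\zeta'$ and $\ii R$, Taylor's formula gives
\begin{equation}
|\mathcal B(\zeta',\ii R)|\le C|\zeta'|\,\delta^2d^{2s-1}\le Cd^{2s-1}\frac{|\zeta'-\ii R|^2}{|R|}.
\label{breg}
\end{equation}
For $|\delta|<d/2|K|$ the first inequality is immediate. For larger $|\delta|$ the integral over $\beta$, which converges because $s>0$, gives $|\mathcal B|\le C|\zeta'||K|^{2s-1}|\delta|^{1+2s}$, and this is enough. Finally, as $\varphi$ is radial,
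\[
\nabla\mathcal J(\zeta)\cdot\ii K=-\frac1\pi\int\nabla\varphi(K+x\zeta)\cdot\ii\zeta\,\dd x=\mathcal O(d^{2s}).
\]
So the random variable in \eqref{response} is bounded by $C|K|^{2s}/|y|$. We add or remove one interval at a time, let $\varphi\to|k|^{2s}$, and apply Gronwall's lemma. This gives
\begin{equation}
|\ln F(S)-\ln F(S')|\le C\int_{S\triangle S'}\frac{\dd t}{|t|}.
\label{lip}
\end{equation}

\subsection{Short distances}

Consider sets $S$ in a fixed window $W_\ell=\{1\le|t|\le\ee^\ell\}$. In this subsection constants may depend on $\ell$. By \eqref{lip} with a larger value of $s$, the variables $|K|^{2s}$ are uniformly integrable.

Let $\mathcal E_y(r)$ be the part of the integral \eqref{sumrule} with $|t-y|<r$. Suppose that $S$ covers at most a fraction $g'<1$ of every interval of length at least $r$. We claim that, uniformly in $S$ and $y$,
\begin{equation}
\mathcal E_y(r)\to0\quad\mbox{in probability as }r\to0.
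\label{near}
\end{equation}
By continuity it suffices to take $y$ outside $S$, with $R=u_0(y)/u_\infty(y)$. The wave $w$ is then fixed by its unit residue at $0$, its zero at $y$ and its boundedness at infinity. Hence
\begin{equation}
w(t)=-\frac{t-y}{yt}\,\frac{Z[\phi_0-\phi_y-\phi_t]}{Z[-\phi_y]}.
\label{fay}
\end{equation}
Put $t=y\pm\ii r$. For $0\le\theta\le1$ the field $-\phi_y-\theta\phi_t$ lies in region (ii) with $(x,x')=(\infty,y)$, and its margin is at least $|(\phi_y)_m|/2$. The derivative $\partial_\theta\ln|Z|$ is therefore a combination of variables $\frac12\re A$ and $\frac12\im A$ with $B\le2$. The real part of $\phi_t$ contributes a mean $\frac12\int_S|\re\phi_t|\le g'\ln(1/r)+C$, and its imaginary part has $D\le\pi$. By \eqref{poisson}, with $f=-\phi_y-\phi_t$,
\begin{equation}
\ln\big|Z[f]/Z[-\phi_y]\big|\le g'\ln(1/r)+\mathcal O\big(\sqrt{\ln(1/r)}\big)\quad\mbox{in probability}.
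\label{growth}
\end{equation}

It remains to add the field $\phi_0$. On the rods where its sign is $\eta_m$, adding it keeps us in the region; call the result $f'$. On the other rods write $(\phi_0)_m=-\eta_m\delta_m$ and consider $Y(\theta)=Z[f'+\theta\eta\delta]$. The function $\overline{Y(-\bar\theta)}/Y(\theta)$ is holomorphic and bounded for $\re\theta\ge0$, and has modulus one on the imaginary axis. Thus $|Y(-1)|\le|Y(1)|$, that is,
\[
|Z[f+\phi_0]|\le\big|Z[f+\eta|\phi_0|]\big| .
\]
The logarithm of the ratio of the right side to $|Z[f]|$ is nonnegative, with mean $\frac12\int_S\dd t/|t|\le C$.

The prefactor in \eqref{fay} is of order $r$, and $g'<1$. Hence $w(y\pm\ii r)\to0$ in probability. On the other hand,
\[
\frac1{x^2}-\re\frac1{(x-\ii r)^2}\ge\frac{r^2}{x^2(x^2+r^2)} .
\]
Comparing \eqref{master} at $y$ and at $y+\ii r$ gives $\mathcal E_y(r)\le2|w^*w(y+\ii r)|+Cr|K|^2$, which proves \eqref{near}.

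Next take two endpoints with $|y-y'|\le r_0\ll r$, with values $R,R'$ and waves $w,w'$. We show that $R-R'$ is small. Let $Q$ be the Hermitian form on the span of $u_0$ and $u_\infty$ given by the right side of \eqref{master} at $t=y$, with the integral restricted to $|t'-y|>r$. On the pair $w,w'$ its entries are $\mathcal O(|K|^2)$. Up to errors
\[
\mathcal O\big(\mathcal E_y(2r)+\mathcal E_{y'}(2r)+|K|^2r_0/r\big),
\]
two statements hold. First, $Q(w,w)=Q(w',w')=0$, by \eqref{sumrule}. Second, $Q(v,v')=v^*v'(y+\ii r_0)$ for $v,v'\in\{w,w'\}$. The last matrix has rank one, so $Q(w,w')$ is small too. Since $Q(u_\infty,u_\infty)\ge1$,
\begin{equation}
|R-R'|^2\le Q(w-w',w-w')\to0\quad\mbox{in probability},
\label{RR}
\end{equation}
when first $r_0$ and then $r$ tend to zero.

It follows that the right sides of \eqref{response} at $y$ and $y'$ differ by $o(1)$ as $r_0\to0$, uniformly in $\varphi$. Indeed, split the integral at a small fixed distance from $y$. The inner part is small by \eqref{breg} and \eqref{near}. The outer part and the first term are continuous in $(y,R)$ for bounded $|K|$, so \eqref{RR} applies. Uniform integrability turns these statements into statements about averages.

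Now divide $W_\ell$ into cells of length at most $r_0$. Suppose that $S$ and $S'$ both cover exactly the fraction $g$ of each cell. In the spirit of Lindeberg's replacement method, we transform $S$ into $S'$ cell by cell. One endpoint sweeps out $S\setminus S'$ while another fills $S'\setminus S$ at the same rate. The two responses cancel up to $o(1)$, and the total length moved is bounded. Hence $F(S)-F(S')\to0$ as $r_0\to0$. Small deviations of the covered fractions are absorbed by \eqref{lip}. We conclude that there is a number $F_g(\ell)$ such that
\begin{equation}
F(S)\to F_g(\ell)\quad\mbox{whenever}\quad 1_S\to g\ \mbox{ weakly on }W_\ell .
\label{local}
\end{equation}

\section{Scaling exponent}\label{scaling}

To pass from a fixed window to many scales we need approximate additivity. Let $S\subset W_\ell$ with $\ell$ large, and cut it at any value of $|t|$ into an inner and an outer part. Then
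\begin{equation}
|\ln F(S)-\ln F(S_{\rm in})-\ln F(S_{\rm out})|\le C\ln\ell .
\label{add}
\end{equation}

To prove this, rescale so that the cut is at $|t|=1$, and put $\Lambda=\ell^9$. Remove the part of $S$ in $1<|t|<\Lambda$, add the rods $[2,3]$ and $[\Lambda/3,\Lambda/2]$, and freeze their spins. By \eqref{lip} and Section~\ref{ising} this changes $\ln F$ by $\mathcal O(\ln\ell)$. In $Z[0]$ the frozen spins create a positive field, which is at least $c$ on the inner rods and at least $c\Lambda/t^2$ on the outer ones. The margin $1/(2|t|)$ of $Z[\phi_0]$ obeys the same lower bounds.

Now dilate the outer part, together with its frozen rod, to infinity. Only the couplings between the two parts change. Expand them using $(t-t')^{-2}=\sum_j(j+1)t^jt'^{-j-2}$. For either partition function, $\partial\ln Z/\partial\ln\Lambda$ becomes a series with coefficients $\mathcal O\big((j+1)^2(9/\Lambda)^{j+1}\big)$. Its terms are Ising correlations of an inner and an outer spin sum, whose weights are bounded by a constant times the margins.

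Up to a constant from the frozen spin, the Ising mean of each sum is a difference of two variables $A$ with bounded $B$ and $D$. The connected correlation is a derivative of such variables along a field within the margin. The Schwarz-Pick lemma bounds each such derivative by $C\re A$. The bound $\|A\|_p\le Cp^2$ therefore gives, after integration over $\Lambda$,
\begin{equation}
\big\|\ln|Z/(Z_{\rm in}Z_{\rm out})|\big\|_p\le Cp^4/\Lambda .
\end{equation}
Take $p=\ell^2$. Outside an event of probability $2\ee^{-\ell^2}$, $|K|$ is then comparable to the product $|K_{\rm in}K_{\rm out}|$ of two independent factors. That event is negligible by H\"older's inequality, since $1\le F\le\ee^{C\ell}$ for every exponent below $1/2$. This proves \eqref{add}.

By \eqref{local}, $\ln F_g(\ell)$ is additive up to $C\ln\ell$. Hence $\ln F_g(\ell)/\ell$ has a limit, which we denote by $\kappa$. It will be identified with \eqref{kappa} in Section~\ref{solution}. Halving $W_\ell$ repeatedly into windows $W$ of logarithmic length about $\ell_1$ gives
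\begin{equation}
\ln F(S)=\sum_W\ln F(S\cap W)+\mathcal O\big(\ell\ln\ell_1/\ell_1\big).
\label{windows}
\end{equation}
Suppose that, for each $\ell_1$, the rescaled indicator of $S$ tends weakly to $g$ in all but a vanishing fraction of these windows. Then \eqref{lip}, \eqref{local} and \eqref{windows} give
\begin{equation}
\ln F(S)=\kappa\,\ell+o(\ell).
\label{universal}
\end{equation}
Jensen's inequality and \eqref{meanlog} show that $\kappa\ge s\,g(2-g)>0$.

\section{Fractal dimensions for RS ensemble}\label{moments}

We return to the matrices \eqref{RS}. Put $t=\tan[\pi(x-x_0)/N]$ and take as rods the images of the arcs $m\le x\le m+g$. Here $|x_0|\le1$ is chosen so that $t=\infty$ is not covered. A decaying wave multiplied by $\sqrt{\dd t/\dd x}$ is a trigonometric polynomial with $N$ consecutive frequencies, divided by $\sqrt{\sin\pi x\sin\pi(x-g)}$. Dirichlet's interpolation formula gives
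\[
\psi^b_m=\sum_n\pm\frac{\sin\pi g}{N\sin[\pi(m-n+g)/N]}\,\psi^a_n ,
\]
with signs that factorize in $m$ and $n$. Up to diagonal phases, which do not affect $I_q$, the matrix \eqref{RS} is thus the map $\psi^a\mapsto\ee^{-\ii\Phi}\psi^b$.

Consider the decaying wave $w$ which satisfies \eqref{bc} with a unit source on the rod $I_0$, namely $\psi_0^b=\ee^{\ii\Phi_0+f_0}\psi_0^a+1$. In region (i) one has $\psi^b_0=\xi_0/(1+\xi_0)$, and \eqref{flux} gives
\begin{equation}
\gamma\equiv\re G_0=\sum_m\big(\ee^{2\re f_m}-1\big)|\psi^a_m|^2 .
\label{gamma}
\end{equation}
This is a positive pluriharmonic function of the fields.

For $f=0$, the ratio $\mathcal N=\|\psi\|^2/|\psi_0|^2$ does not depend on $\Phi_0$, and $\xi_0$ is uniform on the unit circle. We use spectral averaging \cite{simon}. An eigenphase moves with $\Phi_0$ at speed $|\Psi_0(\alpha)|^2$. It crosses zero for exactly one value of $\Phi_0$, and there $|\Psi_0(\alpha)|^{-2}=\mathcal N$. With translation invariance this gives
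\begin{equation}
I_{1-s}=\langle\mathcal N^s\rangle=\mathrm{const}\cdot\langle\|\psi\|^{2s}\rangle .
\label{specav}
\end{equation}

\subsection{Removal of distant rods}

The rods accumulate at $t=\infty$, so \eqref{universal} does not apply directly. For $N^{-1/2}\le\varrho\le1$, let $S_\varrho$ consist of the rods contained in $[-2\varrho,2\varrho]$, rescaled by $1/\varrho$. In any of these systems, or in the complete one, put
\[
e(t)=\frac1{1+t^2},\qquad\|\psi\|_*^2=\sum_me_m|\psi_m^a|^2 .
\]
In the complete system $e_m=\pi g/N$. Call a rod distant if it is not contained in $[-1,1]$, and let $\gamma_*$ be the value of $\gamma$ at $f=0$ with the distant spins frozen. We claim that
\begin{equation}
\langle\|\psi\|_*^{2s}\rangle=N^{o(1)}\langle\gamma_*^s\rangle .
\label{IR}
\end{equation}

For the upper bound, let $\gamma_1$ be the value of $\gamma$ at $f=e$. Along $f=\zeta e$, the function $G_0$ is meromorphic in $\zeta$, purely imaginary on the imaginary axis, and has positive real part to its right. Its poles $\ii E_j$ are zeros of $Z$. With some $c_j>0$, Eq.~\eqref{gamma} gives
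\[
\gamma_1=\sum_j\frac{c_j}{1+E_j^2},\qquad 2\|\psi\|_*^2=\sum_j\frac{c_j}{(E-E_j)^2}\quad\mbox{at }\zeta=\ii E .
\]
A shift in $E$ only translates the phases, so we may average over $0<E<1$. Since $2s<1$, we get $\langle\|\psi\|_*^{2s}\rangle\le C\langle\gamma_1^s(1+n_E)\rangle$, where $n_E$ counts the zeros with $|E_j|<2$. For $\delta_m=e_m$ one has $\re A=2\sum_j(1+E_j^2)^{-1}\geq c\,n_E$. By \eqref{poisson} and $\langle\gamma_1\rangle=1$, the event $n_E>\ln^2N$ contributes less than any power of $N$.

Averaging $\gamma_1$ over the distant phases freezes those spins. They then create on the other rods a positive field which is at least $c\,e$. Jensen's and Harnack's inequalities give $\langle\gamma_1^s\rangle\le C\langle\gamma_*^s\rangle$.

For the lower bound, note that for real phases $|w(\ii)w(-\ii)|\le\|\psi\|_*^2$. The amplitudes $\psi^a_m$ and the values $w(\pm\ii)$ are rational in the distant variables $\ee^{-\ii\Phi_m}$, with a denominator that has no zeros in the open polydisc. The moments of both sides of the last inequality are therefore at least their values with frozen distant spins. In the frozen system,
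\[
w^*w(\ii)=\sum_m|\psi^a_m|^2j_m(\ii)+\sum_{\rm distant}|\psi^b_m|^2\Big(\frac1{\ii-b_m}-\frac1{\ii-b_0}\Big),\qquad
\gamma_*=\sum_{\rm distant}|\psi^b_m|^2 .
\]
The imaginary part gives $\gamma_*/3\le|w(\ii)w(-\ii)|+\|\psi\|_*^2$. This proves \eqref{IR}.

The fields created on the rods in $[-\varrho,\varrho]$ by freezing all other rods, or only those of $S_\varrho$, are within a bounded ratio. By Harnack's inequality the two values of $\gamma_*$ are comparable.

\subsection{The exponents}

In $S_\varrho$ the norm $\|\psi\|_*^2$ is comparable to $\sum_m|I_m||\psi_m|^2=\lim|tw(t)|^2$. Let $Z'$ be the partition function without the rod $I_0$. Then $w$ is proportional to
\[
\frac{Z'[\phi_{a_0}+j_0/2-\phi_t]}{\sqrt{(t-a_0)(t-b_0)}},
\]
so that
\begin{equation}
\lim_{t\to\infty}|tw(t)|^2=|I_0|\,|\psi_0|^2\,\Big|\frac{Z'[\phi_{a_0}+j_0/2]}{Z'[j_0/2]}\Big|^2 .
\end{equation}
Replace $a_0$ in $\phi_{a_0}$ by the midpoint $x$ of the gap to the left of $I_0$. Up to a bounded factor, the ratio becomes $K$ with the origin at $x$ and the spin of $I_0$ frozen.

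This replacement takes place within region (ii), and the derivative of the field along it has bounded $B$ and $D$. By \eqref{poisson} it changes the ratio by a factor whose moments of all positive and negative orders are bounded. By H\"older's inequality and \eqref{lip}, it changes the moment of order $2s$ by $N^{o(1)}$.

The set $S_\varrho$, seen from $x$, satisfies the assumption of \eqref{universal} with $\ell=\ln(N\varrho)+\mathcal O(1)$. Since $|I_0|$ is of order $1/(N\varrho)$,
\begin{equation}
\langle\gamma_*^s\rangle=(N\varrho)^{\kappa-s+o(1)}.
\label{gammastar}
\end{equation}
For $\varrho=1$, Eqs.~\eqref{specav}, \eqref{IR} and \eqref{gammastar} give $I_{1-s}=N^{\kappa+o(1)}$. This is the first line of \eqref{main}.

For the second line take $q=s$. Let $\gamma_L$ be the value of $\gamma$ in the complete system at $f=Le$. In terms of the eigenphases $\theta_\alpha$, it is the sum of the weights $|\Psi_0(\alpha)|^2$ with a Poisson kernel of width $\pi gL/N$. The Jensen-Harnack argument with $\varrho=1/L$ gives $\langle\gamma_L^s\rangle\le(N/L)^{\kappa-s+o(1)}$.

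Each eigenvector with $|\theta_\alpha|<1/N$ has $|\Psi_0(\alpha)|^2\le C\gamma_1/N$, and their number is at most $C\re A$. Hence $I_s\le N^{1-2s+\kappa+o(1)}$. Conversely, split
\[
\|\psi\|^2=\sum_\alpha\frac{|\Psi_0(\alpha)|^2}{|1-\ee^{\ii\theta_\alpha}|^2}
\]
at $|\theta_\alpha|=L/N$. Subadditivity of the $s$th power and rotation invariance give
\[
N^{\kappa+o(1)}\le C\,I_s\,(L/N)^{1-2s}+C(N/L)^s\langle\gamma_L^s\rangle .
\]
For $L=N^\delta$ the last term is negligible, because $\kappa>0$. Letting $\delta\to0$ gives the matching lower bound on $I_s$. The case $q=1/2$ follows from the convexity of $\ln I_q$ in $q$.

\section{Exact solution for the hard-rod gas}\label{solution}

We are now free to choose the arrangement. Take rods with endpoints $x_m\tau^{\pm1/2}$, where $\tau=\ee^\epsilon$ and $x_m\in W_\ell$. Give each rod the weight $(z/\epsilon)\,\dd\ln|x_m|$, with overlaps forbidden. In the variable $\ln|t|$ this is a Tonks gas \cite{tonks} on each half-line. Its pressure is $P/\epsilon$, and it covers the fraction $P/(1+P)=g$.

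Let $\Xi_\ell$ be its grand partition function with the extra weight $F(S)$. As $\epsilon\to0$, the covered fraction in a window of \eqref{windows} tends weakly to $g$ in probability, uniformly in the configuration outside that window. The number of atypical windows is thus dominated by a binomial variable with vanishing parameter. By \eqref{lip}, each of them changes $F$ by at most $\ee^{C\ell_1}$. Therefore
\begin{equation}
\kappa=\lim_{\epsilon\to0}\Big(\lim_{\ell\to\infty}\frac{\ln\Xi_\ell}{\ell}-\frac{2P}\epsilon\Big),
\label{annealed}
\end{equation}
provided that the inner limit exists. We calculate it in action-angle variables.

For a decaying wave, let $L$ map the amplitudes at the ends nearer to the origin to those at the farther ends, multiplied by $\ee^{\mp\ii\Phi_m}$ for $\pm x_m>0$. By \eqref{bc}, $Z[c\,\phi_0]$ vanishes when $\ee^{c\epsilon}$ is an eigenvalue $\lambda_j=\ee^{\ii\epsilon\mu_j}$ of $L$. Introduce the scalar product $(\psi,\psi)=\sum_m|x_m||\psi_m|^2$ and the Hermitian matrix $X=\mathrm{diag}(x_m)$. The first two relations \eqref{flux} read
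\begin{equation}
L^\dagger X^{-1}L=X^{-1},\qquad \tau L^\dagger L=1+\chi\chi^\dagger,
\label{rankone}
\end{equation}
for some vector $\chi$. The $\mu_j$ are thus real or come in conjugate pairs, and almost surely $|\im\mu_j|<1/2$. The pairs are bound states of rods on opposite half-lines, like those studied by Ruijsenaars \cite{ruij2}. Factorizing $Z$ gives
\begin{equation}
|K|^2=\prod_j\Big|\frac{\sin[\epsilon(\mu_j+\ii)/2]}{\sin[\epsilon\mu_j/2]}\Big|^2=\exp\sum_j\Delta(\mu_j).
\label{product}
\end{equation}

Normalize the eigenvectors of $L$ by $\chi^\dagger v_j=1$, and let $\bar j$ be the index of $\bar\mu_j$. Then \eqref{rankone} gives
\begin{equation}
(v_j,v_k)=\frac1{\tau\bar\lambda_j\lambda_k-1},\qquad
X=\sum_jc_j\,v_jv_{\bar j}^\dagger,\qquad
X^{-1}=\sum_jc_j^{-1}\,\tilde v_{\bar j}\tilde v_j^\dagger,
\label{dual}
\end{equation}
where $\tilde v_j$ is the dual basis and $c_{\bar j}=\bar c_j$.

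Conversely, take generic data $(\mu_j,c_j)$ of this form. The Gram matrix in \eqref{dual} is positive, being a Szeg\H{o} kernel, and it defines matrices $L$ and $X$ obeying \eqref{rankone}. These relations give $L^{-1}\tau XL=X(1+\chi\chi^\dagger)$. The numbers $1/(\tau x_m)$ are then the roots $u$ of
\[
\sum_m\frac{|\chi_m|^2}{1/x_m-u}-\frac1u=0,
\]
where $\chi_m$ are the components in an orthonormal eigenbasis of $X$. They interlace with $0$ and the $1/x_m$, so the rods do not overlap. Moreover $X$ determines $L$ up to one phase per rod. Thus $(x_m,\Phi_m)\leftrightarrow(\mu_j,c_j)$ is a bijection up to null sets.

Its Jacobian follows from Ruijsenaars duality \cite{ruij1,oblomkov}. Consider pairs of invertible matrices for which $\tau XL-LX$ has rank one, modulo conjugation. The eigenvalues of either matrix, together with the diagonal elements of the other in its eigenbasis, are local coordinates. The duality preserves the symplectic form up to sign, so that
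\[
\prod_m\dd\ln x_m\,\dd\ln L_{mm}=\pm\prod_j\dd\ln\lambda_j\,\dd\ln X_{jj}.
\]
This identity is algebraic and holds for complex values. Here $L_{mm}$ is $\ee^{\mp\ii\Phi_m}$ times a function of the positions, and $X_{jj}=c_j/(\tau-1)$.

A real $\mu_j$ therefore carries the measure $(z/2\pi)\,\dd\mu\,\dd\ln|c|$ for each of the two signs of $c$. A conjugate pair carries $4(z/2\pi)^2\,\dd^2\mu\,\dd\ln|c|\,\dd\arg c$. We call either of these a mode, and label it by a point of $\Omega$. Including the weight \eqref{product} produces the measure $\nu$ of \eqref{nu}, and
\begin{equation}
\Xi_\ell=\sum_n\frac1{n!}\int V(\mu_1,\dots,\mu_n)\prod_{j=1}^n\dd\nu(\mu_j).
\label{Xi}
\end{equation}
Here $V$ is the volume of the $\ln|c_j|$ for which $\|X\|\le\ee^\ell$ and $\|X^{-1}\|\le1$, averaged over the signs and arguments of the $c_j$.

The Appendix shows that, to exponential accuracy, each mode has a range $\ell-\sum_kT(\mu_j,\mu_k)$ available, and that
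\begin{equation}
\lim_{\ell\to\infty}\frac{\ln\Xi_\ell}\ell=\sup_\rho\mathcal S[\rho].
\label{LDP}
\end{equation}
Together with \eqref{annealed}, this completes the proof of \eqref{kappa} and \eqref{main}.

\section{Strong and weak multifractality}\label{limits}

We now evaluate \eqref{kappa} by ordinary perturbation theory. In this section the limit $\epsilon\to0$ is taken under integrals and derivatives without further justification.

Write the density of $\rho$ as $\rho^t\mathcal Y/\pi$ on the axis and $2\rho^t\mathcal Y^2/\pi$ in the strip, and extend $\mathcal Y$ evenly in $b=\im\mu$. Stationarity of \eqref{YY} gives
\begin{equation}
\ln\mathcal Y(\mu)=\ln z+s\Delta(\mu)-\int\Delta(\mu-\mu')\,\dd n(\mu'),\qquad
\dd n=\frac{\mathcal Y}\pi\,\dd\mu\Big|_{b=0}+\frac{\mathcal Y^2}\pi\,\dd^2\mu\Big|_{|b|<1/2}.
\label{TBA}
\end{equation}
At the stationary point $\mathcal S=\int\dd n$, so $\kappa(s)$ is the excess of $\int\dd n$ over its value at $s=0$. Differentiating \eqref{TBA} shows that $\rho^t=\partial\ln\mathcal Y/\partial\ln z$, and \eqref{YY} gives $\kappa'(s)=1-\rho^t(0)$.

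For $s=0$ we use $\int\Delta(a+\ii b)\,\dd a=2\pi(1-|b|)$. The solution is
\begin{equation}
\mathcal Y_0=\frac g{1-2g|b|},\qquad \rho^t=\frac{(1-g)^2}{1-2g|b|}.
\end{equation}
Its mass $P/\pi$ per unit length agrees with the Tonks pressure. It gives $\kappa'(0)=g(2-g)$, which is the value of $D_1$ conjectured in \cite{entropy}.

For small $g$ one has $z=g+2g^2+\dots$. With $\beta(\mu)=\ee^{s\Delta(\mu)}-1$, one iteration of \eqref{TBA} gives
\begin{eqnarray}
\kappa(s)&=&\frac g\pi\int\beta\,\dd\mu+\frac{g^2}\pi\Big[\int_{|b|<1/2}\big(\ee^{2s\Delta}-1\big)\dd^2\mu-2\int\beta\,\dd\mu\nonumber\\
&&-\frac1\pi\iint\beta(\mu)\Delta(\mu-\mu')\beta(\mu')\,\dd\mu\,\dd\mu'\Big]+\mathcal O(g^3).
\label{second}
\end{eqnarray}
Since $\int\beta\,\dd\mu=2\sqrt\pi\,s\,\Gamma(\frac12-s)/\Gamma(1-s)$, the first term reproduces the first formula \eqref{known}. The second term is the next correction.

At arbitrary $g$ the equation can be linearized in $s$. Put $\mathcal Y=\mathcal Y_0(1+su)$, and let $\hat u(k,b)$ be the Fourier transform of $u$ in $\re\mu$, with $k>0$. The transform of $\Delta$ is $(2\pi/k)(\ee^{-k|b|}-\ee^{-k}\cosh kb)$. For $0<b<1/2$ this leads to
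\[
\hat u''=(k^2+8\mathcal Y_0^2)\,\hat u,\qquad
\hat u'(0)=2g\,\hat u(0)-2\pi,\qquad
\frac{\hat u'}{\hat u}\Big|_{b=1/2}=-k\,\frac{3-\ee^{-k}}{1-\ee^{-k}} .
\]
Two solutions of the differential equation are $\ee^{\pm kx}(1\mp1/kx)$, with $x=1/(2g)-b$. The boundary conditions then give
\[
\hat u(k,0)=\frac{2\pi}k\Big[1-\frac{2g}k+\ee^{-k}\Big(\frac{2g}\Theta-\frac{(1-g)^2k^2}{\Theta^2}\Big)\Big],\qquad
\Theta=(1-g)k+g(1-\ee^{-k}).
\]
Now $\kappa''(0)=-\partial u(0)/\partial\ln z$ and $\partial g/\partial\ln z=g(1-g)^2$. By \eqref{main}, the slope of $D_q$ as $q$ tends to $1$ from below is
\begin{equation}
\frac{\dd D_q}{\dd q}=-\frac{\kappa''(0)}2=-2g(1-g)^2\int_0^\infty\Big[\frac1{k^2}-\frac{\ee^{-k}}{\Theta^2}-\frac{(1-g)\,k\,\ee^{-k}(1-\ee^{-k})}{\Theta^3}\Big]\dd k .
\label{slope}
\end{equation}
At $g=0$ the integral equals $2\ln2$, in agreement with the first formula \eqref{known}. At $g=1$ it equals $1/2$. Together with $D_1=1-(1-g)^2$, this reproduces the second formula \eqref{known} to first order in $q-1$.

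\section{Conclusion}

For $0<g<1$ and $0<q<1$, the fractal dimensions of the RS ensemble exist and are given by \eqref{main}. The function $\kappa(s)$ is the change in the pressure of an integrable gas produced by the weight $|1+\mu^{-2}|^s$ on its rapidities. The two known perturbative regimes are limits of the one equation \eqref{TBA}. That equation also yields the second-order term \eqref{second} and the slope \eqref{slope} at every coupling. By \eqref{universal}, the same exponent governs every arrangement of rods that is homogeneous on large scales and covers the same fraction of the line.

The proof does not reach $q>1$, since the estimate \eqref{breg} and the removal of distant rods both use $s>0$. Equation \eqref{TBA} makes sense for $s<0$, and we conjecture that the first line of \eqref{main} remains true there. It would give, for instance,
\[
D_2=g+\big(\tfrac32\ln3-2\ln2\big)g^2+\mathcal O(g^3).
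\]
The case $g>1$, where the rods overlap, and the Calogero-Moser ensembles of \cite{bg} are not treated here.

\appendix

\section{Calculation of the phase-space volume}

The purpose of this appendix is to derive \eqref{LDP} from \eqref{Xi}. The parameter $\epsilon$ is fixed, and constants may depend on it. Because the rods do not overlap, $n\le C\ell$. For each mode put
\[
\alpha_j=\ln\big(|c_j|\,\|v_j\|\,\|v_{\bar j}\|\big),\qquad
\beta_j=\ln\big(|c_j|^{-1}\|\tilde v_j\|\,\|\tilde v_{\bar j}\|\big).
\]
Cauchy's determinant formula gives
\begin{equation}
\|v_j\|\,\|\tilde v_j\|=\prod_{k\ne j}\frac{|\tau\bar\lambda_j\lambda_k-1|}{\sqrt\tau\,|\lambda_j-\lambda_k|},
\label{cauchy}
\end{equation}
where the product runs over eigenvalues. Consequently
\[
\alpha_j+\beta_j=T_j\equiv t(\mu_j)+\sum_{k\ne j}T(\mu_j,\mu_k)\ge0,
\]
where the sum runs over modes. Here $t=0$ on the axis, and $t=2\ln[\sinh(\epsilon/2)/\sinh(\epsilon\im\mu)]\ge0$ in the strip.

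The kernel $T$ is continuous on $\Omega\times\Omega$ with values in $(-\infty,+\infty]$, and hence bounded below. Indeed, its only negative singularity is $\ln|\mu'-\bar\mu-\ii|$. This is outweighed by $-2\ln|\mu'-\mu|$, because $|\mu'-\bar\mu-\ii|\ge|\mu'-\mu|$ in the strip.

\emph{Lower bound.} By \eqref{dual} and the triangle inequality, the constraints on $X$ hold if $\alpha_j\le\ell-\ln2n$ and $\beta_j\le-\ln2n$ for all $j$. Hence
\[
V\ge\prod_j(\ell-T_j-2\ln2n)_+ .
\]
Take $\rho$ with finite $\mathcal S[\rho]$. Multiplying it by $1-\delta$, we may assume by concavity that $\rho^t\ge\delta$ $\rho$-almost everywhere. Change the law of the modes in \eqref{Xi} to the Poisson process of intensity $\ell\rho$. By the law of large numbers, all but $o(\ell)$ modes satisfy $\ell-T_j=\ell\rho^t(\mu_j)+o(\ell)$.

Delete the exceptional modes. This raises the other $T_j$ by at most $o(\ell)$, since $T$ is bounded below. It costs a factor $\ee^{o(\ell)}$ in probability, since the Poisson weight of all ways of adding $o(\ell)$ points is $\ee^{o(\ell)}$. The law of large numbers for the logarithms of the remaining factors and of $\dd\nu/\dd\rho$ gives $\ln\Xi_\ell\ge\ell\,\mathcal S[\rho]-o(\ell)$.

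\emph{Upper bound.} Taking matrix elements of $X$ in the basis $\tilde v_j$, and of $X^{-1}$ in the basis $v_j$, shows that the constraints imply $0\le\alpha_j\le\ell+T_j$. Draw the modes independently from the normalized measure $\nu$. Draw each $\alpha_j$ uniformly from this range, and the sign or argument of $c_j$ uniformly. The contribution to \eqref{Xi} then has a density at most $C^\ell\prod_j(1+T_j/\ell)$.

The singularities of $T$ and $t$ are logarithmic, and $2s<1$. For small $a>0$, convexity therefore gives
\[
\Big\langle\exp\Big(\frac a\ell\sum_jT_j\Big)\Big\rangle\le\Big\langle\exp\Big(\frac{an}\ell T_1\Big)\Big\rangle\le C^\ell .
\]
So the density has second moment at most $C^\ell$. By the Cauchy-Schwarz inequality, events of probability $\ee^{-C'\ell}$ with large $C'$ can be discarded. In particular we may assume that $\sum_jT_j\le C\ell^2$. We may also assume that at most $\ell^{2/3}$ modes contain a $\mu_j$ within $\ee^{-\sqrt\ell}$ of another one, since each such coincidence costs $n\,\ee^{-c\sqrt\ell}$ in probability.

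Fix $\delta>0$ and choose $p$ of the remaining, well separated modes. Hold all other $c_j$ fixed. Formula \eqref{cauchy} applies also to the vectors of this subfamily. It shows that two choices of its coefficients with $\|X\|\le\ee^\ell$ differ by
\[
|c_j-c_j'|\,\|v_j\|\,\|v_{\bar j}\|\le2\,\ee^{\ell+Cp\sqrt\ell}.
\]
If $\alpha_j>(1+\delta)\ell$ for all $p$ modes, each of their $c_j$ is confined to a range of relative size $\ee^{-\delta\ell/2}$. This has probability at most $C\ee^{-p\delta\ell/2}$. For large fixed $p$ it can be discarded, even after summing over the $n^p$ choices.

The Gram matrix of the $\tilde v_j$ is again of Cauchy form. The same argument applied to $X^{-1}$ therefore excludes $p$ separated modes with $\beta_j>\delta\ell$.

Thus all but $o(\ell)$ modes satisfy $T_j-\delta\ell\le\alpha_j\le(1+\delta)\ell$. The choice of the exceptional modes and their factors $1+T_j/\ell$ contribute $\ee^{o(\ell)}$, because $\sum_jT_j\le C\ell^2$. So $V$ may be replaced by the upper bound
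\[
\ee^{o(\ell)}\prod_j\ell\,\max\Big\{\delta,\ 1+2\delta-\frac1\ell\sum_k\min\big[T(\mu_j,\mu_k),1/\delta\big]\Big\}.
\]
Each factor is now a continuous function of the empirical measure of the modes. By Sanov's theorem and Varadhan's lemma \cite{dembo}, $\limsup\ell^{-1}\ln\Xi_\ell$ is at most the maximum of \eqref{YY} with $\rho^t$ replaced by the corresponding truncated expression. These functionals are upper semicontinuous, have compact superlevel sets, and decrease to $\mathcal S$ as $\delta\to0$. Their maxima therefore decrease to $\sup\mathcal S$, which proves \eqref{LDP}.

\begin{thebibliography}{99}
\bibitem{berry} M. V. Berry and M. Tabor, Proc. R. Soc. London A \textbf{356}, 375 (1977).
\bibitem{bohigas} O. Bohigas, M.-J. Giannoni, and C. Schmit, Phys. Rev. Lett. \textbf{52}, 1 (1984).
\bibitem{evers} F. Evers and A. D. Mirlin, Rev. Mod. Phys. \textbf{80}, 1355 (2008).
\bibitem{levitov} L. S. Levitov, Phys. Rev. Lett. \textbf{64}, 547 (1990).
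\bibitem{seligman} A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada, and T. H. Seligman, Phys. Rev. E \textbf{54}, 3221 (1996).
\bibitem{bgs} E. Bogomolny, O. Giraud, and C. Schmit, Phys. Rev. Lett. \textbf{103}, 054103 (2009); arXiv:1104.3777.
\bibitem{bg} E. Bogomolny and O. Giraud, arXiv:1106.5898.
\bibitem{bg2} E. Bogomolny and O. Giraud, arXiv:1112.2164.
\bibitem{symmetry} A. D. Mirlin, Y. V. Fyodorov, A. Mildenberger, and F. Evers, Phys. Rev. Lett. \textbf{97}, 046803 (2006).
\bibitem{entropy} E. Bogomolny and O. Giraud, Phys. Rev. Lett. \textbf{106}, 044101 (2011).
\bibitem{mendez} J. A. M\'endez-Berm\'udez, A. Alc\'azar-L\'opez, and I. Varga, EPL \textbf{98}, 37006 (2012); arXiv:1303.5665.
\bibitem{yang} C. N. Yang and C. P. Yang, J. Math. Phys. \textbf{10}, 1115 (1969).
\bibitem{spohn} H. Spohn, \emph{Hydrodynamic scales of integrable many-particle systems}, arXiv:2301.08504, Chap.~11.
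\bibitem{koch} R. Koch and A. Bastianello, arXiv:2303.16932.
\bibitem{grava} T. Grava, A. Guionnet, K. K. Kozlowski, and A. Little, arXiv:2604.00635.
\bibitem{leeyang} T. D. Lee and C. N. Yang, Phys. Rev. \textbf{87}, 410 (1952).
\bibitem{chen} L. H. Y. Chen, Ann. Probab. \textbf{3}, 534 (1975).
\bibitem{minami} N. Minami, Commun. Math. Phys. \textbf{177}, 709 (1996).
\bibitem{simon} B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).
\bibitem{tonks} L. Tonks, Phys. Rev. \textbf{50}, 955 (1936).
\bibitem{ruij2} S. N. M. Ruijsenaars, Publ. RIMS Kyoto Univ. \textbf{30}, 865 (1994).
\bibitem{ruij1} S. N. M. Ruijsenaars, Commun. Math. Phys. \textbf{115}, 127 (1988).
\bibitem{oblomkov} A. Oblomkov, arXiv:math/0303190.
\bibitem{dembo} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, New York, 1998).
\end{thebibliography}
\end{document}
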